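\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Set-Up}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
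\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\lin}{\equiv_{\mathrm{lin}}}

\begin{document}

\title[Hypersurfaces with isolated singularities]{The Degree of Irrationality of Hypersurfaces with at Worst Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The \textit{degree of irrationality} $\irr(X)$ of an irreducible complex projective variety of dimension $n$ is the smallest degree of a dominant rational map $X \dra \PP^n$. For a hypersurface $X \subseteq \PP^{n+1}$ of degree $d$ there is an obvious candidate, since projection from a point of multiplicity $m<d$ has degree $d-m$. Our aim is to show that if $d \ge 2n+1$ and the singularities of $X$ are isolated and canonical, then outside of two exceptional situations one can do no better. No genericity assumption is involved.

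The model is Noether's theorem that a smooth plane curve of degree $d$ has gonality $d-1$. Bastianelli, Cortini and De Poi \cite{BCD} took up the question in higher dimensions. They proved that $\irr(X) \ge d-n$ for smooth hypersurfaces of general type, and they analyzed surfaces and threefolds in detail. Their main conjecture was then established by Bastianelli, De Poi, Ein, Lazarsfeld and Ullery \cite[Theorem C]{BDELU}: if $X$ is smooth and \textit{very general} of degree $d \ge 2n+1$, then
\[ \irr(X) \ = \ d-1. \]
Variants for other invariants and other ambient spaces appear in \cite{Yang}, \cite{SU} and \cite{LSU}. The proof in \cite{BDELU} rests on the absence of subvarieties of small covering gonality in a very general hypersurface, and so it does not apply to any given equation. For an arbitrary smooth hypersurface of dimension $n \ge 4$ the bound in the literature remains $d-n$, and Chen and Martin \cite[\S 2.1]{CM} ask whether it can be replaced by $d-2$ when $d$ is large. The bound $d-n$ was extended to hypersurfaces with canonical singularities in \cite[\S 1]{BDELU}.

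To state our result, write $h$ for the hyperplane class. We will say that a smooth hypersurface $X \subseteq \PP^{n+1}$ is \textit{special} if $n$ is even and some divisor in $|\OO_X(4n)|$ contains a subvariety of dimension $n/2$ whose class in $H^n(X,\QQ)$ is not proportional to $h^{n/2}$.

\begin{theoremalpha} \label{Main}
Let $X \subseteq \PP^{n+1}$ be any hypersurface of dimension $n \ge 2$ and degree $d \ge 2n+1$ with at worst isolated canonical singularities, and let $m \ge 1$ be the largest multiplicity of a point of $X$. Then
\[ \irr(X) \ = \ d-m, \]
except that one may have $\irr(X) = d-m-1$ in the following two cases:
\begin{itemize}
\item[(a).] $X$ is smooth and special;
\item[(b).] $n=3$, $m=2$, and the Betti number $b_4(X)$ is greater than $1$.
\end{itemize}
\end{theoremalpha}

\noindent Both exceptions really occur, and the Theorem fails as soon as $X$ is allowed to be singular along a line (Examples \ref{Ex.Exceptions} and \ref{Ex.Line}).

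For smooth $X$ this answers the question of Chen and Martin. Moreover the special hypersurfaces are not Zariski-dense, because their extra cycles lie on divisors of bounded degree. So ``very general'' can be replaced by ``general'' in the formula of \cite{BDELU}:

\begin{corollaryalpha} \label{Zariski}
If $n \ge 2$ and $d \ge 2n+1$, then $\irr(X) = d-1$ for all $X$ in a non-empty Zariski-open subset of $|\OO_{\PP^{n+1}}(d)|$. When $n$ is odd, one can take the set of all smooth hypersurfaces.
\end{corollaryalpha}

For singular plane curves, the formula $d-m$ for the gonality is known when there are not too many singular points (\cite{CK}, \cite{OS}), and rational nodal curves show that some such restriction is needed. By contrast, when $n \ge 4$ neither the number nor the position of the singular points plays any role. For instance:

\begin{corollaryalpha}
Let $X \subseteq \PP^{n+1}$ be a hypersurface of dimension $n \ge 4$ and degree $d \ge 2n+1$ having at least one node and no other singularities. Then $\irr(X) = d-2$.
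\end{corollaryalpha}

We actually work with arbitrary isolated singularities, at the cost of increasing the degree. Theorem \ref{Main} is the case $a=0$ of the following statement.

\begin{theoremalpha} \label{General}
Let $X \subseteq \PP^{n+1}$ be a hypersurface of dimension $n \ge 2$ and degree $d$ with at worst isolated singularities. Let $\widetilde X \lra X$ be a resolution, let $H$ be the pull-back of a hyperplane, and suppose that
\begin{equation} \tag{$*$}
K_{\widetilde X} \ \lin \ (d-n-2-a)H + (\textnormal{effective})
\end{equation}
for some integer $a \ge 0$. If $d \ge 2(n+a)+1$, then the conclusion of Theorem \ref{Main} holds.
\end{theoremalpha}

\noindent If $X$ has ordinary points of multiplicities $m_i$, for example, one can take $a = \sum \max(m_i-n,0)$.

As in \cite{BCD} and \cite{BDELU}, the starting point is that the fibres of a map of degree $d-k$, with $k \ge 2$, span a family of lines having exactly one member through a general point $q \in \PP^{n+1}$. Each of these lines meets $X$ in $k$ residual points. This is reviewed in \S 1. The new idea is to regard ``exactly one'' as the solution of an enumerative problem. In \S 2 we show that the line through $q$ is cut out by a cycle on a space of jets of $X$, so that it accounts for an intersection number between $1$ and $k!$. On the other hand, the Lefschetz theorem forces intersection numbers of this sort to be divisible by $(d-2)(d-3)\cdots(d-k+1)$. This is carried out in \S 3, and it disposes of the case $k \ge 3$. The case $k=2$ requires a closer study of the cycle, which occupies \S 4. Some open problems appear in \S 5.

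The results leave two things undone. We do not determine which of the hypersurfaces in (a) and (b) actually have $\irr(X) = d-m-1$. Nor do we extend the second assertion of \cite[Theorem C]{BDELU}, that on a very general hypersurface of degree $d \ge 2n+2$ every map of degree $d-1$ is a projection.

We work over $\CC$, and cohomology has integer coefficients unless otherwise indicated. We use refined intersection products and cycle classes with supports as in \cite[Chapters 8 and 19]{Fulton}. An \textit{affine bundle} is a torsor under a vector bundle; pulling back to an affine bundle is an isomorphism on Chow groups.

\section{Maps of Small Degree and Congruences of Lines}

In this section we adapt the constructions of \cite{BCD}, which build on those of Lopez and Pirola \cite{LP}. Note that a hypersurface as in Theorem \ref{General} has positive geometric genus, and hence is not covered by lines. In particular $m<d$, and projection shows that $\irr(X) \le d-m$. So the issue is to analyze the following situation, which is in force until the end of the proof of Theorem \ref{General}.

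\begin{setup} \label{Setup}
The hypersurface $X = \{F=0\} \subseteq \PP^{n+1}$ satisfies the hypotheses of Theorem \ref{General}, and $f : X \dra \PP^n$ is a dominant rational map of degree $d-k$, where $k>m$. In particular $k \ge 2$.
\end{setup}

\begin{lemma} \label{CB}
Let $B$ be a smooth projective rational $n$-fold, and let $\Gamma \subseteq B \times X$ be an irreducible $n$-fold dominating both factors. Then the degree of $\Gamma$ over $B$ is at least $d-n-a$. If this degree is at most $d-2$, then a general fibre of $\Gamma \lra B$ consists of collinear points.
\end{lemma}

\begin{proof}
Since $B$ carries no canonical forms, a general fibre satisfies the Cayley--Bacharach condition with respect to $|K_{\widetilde X}|$: a canonical divisor containing all but one of its points contains them all (\cite[Proposition 2.3]{BCD}). The fibre avoids the effective divisor in $(*)$, so it satisfies the same condition with respect to hypersurfaces of degree $c = d-n-2-a \ge 1$. By \cite[Lemma 2.4]{BCD}, such a set has at least $c+2$ points, and it lies on a line if it has at most $2c+1$. Finally, $2c+1 \ge d-2$.
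\end{proof}

Applied to the graph of $f$, the Lemma shows that
\begin{equation} \label{k.bound}
k \ \le \ n+a \ < \ d/2,
\end{equation}
and that a general fibre of $f$ spans a line. Choose a smooth projective model $B$ of $\PP^n$ on which the resulting map to the Grassmannian is a morphism. Let $W \subseteq B \times \PP^{n+1}$ be the corresponding family of lines, with projections
\[ \pi : W \lra B \quad , \quad \mu : W \lra \PP^{n+1}. \]
The image of $\mu$ contains $X$, and it is not equal to $X$ because $X$ is not covered by lines. So $\mu$ is surjective, and we can write
\[ \mu^* X \ = \ X' + R, \]
where $X'$ is the closure of the graph of $f$ and $R$ is an effective divisor of relative degree $k$ over $B$.

No component of $R$ dominates $X$. Indeed, such a component would have to dominate $B$, again because $X$ is not covered by lines, and then its degree over $B$ would be at least $d-n-a>k$ by Lemma \ref{CB}. Therefore $\mu_*\mu^*X = X$. In other words $\mu$ is birational, i.e. the lines form a congruence of order one, and $R$ is $\mu$-exceptional.

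Now consider the rational map $\psi = \pi \circ \mu^{-1} : \PP^{n+1} \dra B$. Embed $B$ by the $k$-th power of a very ample line bundle. Then $\psi$ is given by forms $G_0, \ldots, G_N$ of some degree $M$ having no common factor. Denote by $Z \subseteq \PP^{n+1}$ the scheme they define, which has codimension at least two, and put
\[ E \ = \ \mu^{-1}(Z) \quad , \quad S \ = \ (Z \cap X) \cup \Sing(X). \]
Thus $E$ is a divisor of relative degree $M$ over $B$, and $S$ is a proper closed subset of $X$. Since $W$ is the closure of the graph of $\psi$, every $\mu$-exceptional prime divisor appears in $E$. Thanks to the choice of embedding, it does so with multiplicity at least $k$.

\begin{lemma} \label{General.Point}
Let $q \in \PP^{n+1}$ be a general point, and let $\ell$ be the line of the congruence through $q$, viewed also as a fibre of $\pi$.
\begin{itemize}
\item[(i).] One has $q \notin X \cup Z$, and near $q$ the scheme-theoretic fibre of $\psi$ through $q$ is $\ell$.
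\item[(ii).] The line $\ell$ meets $E_{\mathrm{red}}$ transversely, $R|_\ell \le E|_\ell$, and $R|_\ell$ is precisely the part of the divisor $X|_\ell$ that is supported on $Z$.
\item[(iii).] If $o \in \Sing(X)$, then the line $\overline{oq}$ meets $S$ only at $o$, and its intersection multiplicity with $X$ at $o$ is less than $k$.
\item[(iv).] The line $\ell$ is disjoint from $\Sing(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) is clear. For (ii) use generic smoothness, together with the fact that $X' \cap E$ has dimension less than $n$ and so misses a general fibre of $\pi$. For (iii), the cone over $S$ with vertex $o$ has dimension at most $n$, and a general line through $o$ meets $X$ there with multiplicity $\operatorname{mult}_o X \le m < k$. Finally (iv) follows from (ii) and (iii), since $R|_\ell$ has degree $k$.
\end{proof}

We fix such a point $q$ once and for all.

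\section{Counting Lines by Means of Jets}

The line $\ell$ is the only line through $q$ that meets $Z$ in a scheme of length $M$. The purpose of this section is to turn this remark into an intersection number.

Write $V = \CC^{n+2}$, so that the points of $\PP^{n+1}$ are lines in $V$. We use the letter $q$ also for a vector representing $q$, and we fix a splitting $V = \CC q \oplus V'$. Let $\widehat Z \subseteq V$ be the affine cone defined by the $G_j$. Denote by $X_0$ the smooth locus of $X$, by $X_0^* \subseteq V - \{0\}$ its inverse image, and put $S_0 = S \cap X_0$. We take homogeneous coordinates $(s:t)$ on $\PP^1$, and we trivialize $\OO_{\PP^1}(1)$ over $\Aff^1 = \{t \ne 0\}$ by setting $t=1$. A point $\bs = (s_1, \ldots, s_k) \in \Aff^k$ determines a divisor
\[ D_{\bs} \ = \ \big\{ (s-s_1)\cdots(s-s_k) = 0 \big\} \ \subseteq \ \Aff^1. \]

\subsection*{Marked lines through $q$} The lines through $q$ are parametrized by $s \mapsto sq+p$ with $p \in V' - \{0\}$. For $0 \le r \le k$ consider the scheme
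\[ \Sigma_r^* \ = \ \big\{ (p, s_1, \ldots, s_r) \ \big| \ (s-s_1)\cdots(s-s_r) \text{ divides } F(sq+p) \big\}, \]
and let $\Sigma_r$ be its quotient by the group $T = \CC^*$ scaling all the coordinates. Thus $\Sigma_0 = \PP^n$. Since $F(q) \ne 0$, one obtains $\Sigma_{r+1}$ from $\Sigma_r$ by adjoining a root of a polynomial of degree $d-r$ with invertible leading coefficient. So, writing $\Sigma = \Sigma_k$, the forgetful map
\begin{equation} \label{Degree}
\rho_r : \Sigma \lra \Sigma_r \quad \text{is finite and flat of degree} \quad N_r = (d-r)(d-r-1)\cdots(d-k+1).
\end{equation}
There are morphisms $x_i : \Sigma \lra X$ given by $x_i = [s_iq+p]$. Each of the bundles $x_i^*\OO_X(1)$ is the pull-back of $\OO_{\PP^n}(1)$, and we write $h$ for their common first Chern class.

Let $\Sigma_r^\circ \subseteq \Sigma_r$ be the complement of the finite set where the line passes through a singular point of $X$. Lemma \ref{General.Point} (iii) shows that the closed set
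\begin{equation} \label{Compact}
K \ = \ \{ x_1, \ldots, x_k \in S \} \ \subseteq \ \Sigma \quad \text{is contained in } \Sigma^\circ.
\end{equation}
This is the essential use of the hypothesis $k>m$.

\subsection*{Jets} Let $J$ be the scheme of pairs $(\bs, g)$, where $\bs \in \Aff^k$ and $g : D_{\bs} \lra X_0^*$ is a morphism. Concretely, $g$ is a $V$-valued polynomial of degree less than $k$. By the infinitesimal lifting criterion $J$ is smooth over $\Aff^k$, of relative dimension $k(n+1)$. We again write $x_i = [g(s_i)] \in X_0$, and we denote by $\cS \subseteq J$ the closed subset where all the $x_i$ lie in $S_0$.

Next, let $\cH$ be the scheme of triples $(\bs, D', g)$, where
\[ D' \in |\OO_{\PP^1}(M-k)| = \PP^{M-k} \quad , \quad D = D_{\bs} + D' \quad , \quad g \in H^0\big(\OO_D(1)\big) \otimes V, \]
and $(\bs, g|_{D_{\bs}}) \in J$. This is an affine bundle over $J \times \PP^{M-k}$, so it is smooth, with
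\[ \dim \cH \ = \ M(n+2) + M-k. \]
Define a closed subscheme $\cY \subseteq \cH$ by the equations
\[ G_j(g) \ = \ 0 \ \in \ H^0\big(\OO_D(M)\big) \qquad (0 \le j \le N). \]
Observe that $\cY$ lies over $\cS$.

The group $T$ acts on all of these spaces through the substitution $t \mapsto \lambda t$. On $J$ the action is $(\bs, g(s)) \mapsto (\lambda \bs, \lambda g(s/\lambda))$. It scales the non-zero vector $g(s_1)$, so it is free and the quotients exist as schemes. We indicate them by a bar. Taking $g = sq+p$ defines a morphism
\[ \iota : \Sigma^\circ \lra \overline J \quad \text{with} \quad \iota^{-1}(\overline{\cS}) = K. \]
Suppose that $\omega \in \CH_*(\overline{\cS})$ has codimension $n$ in the smooth variety $\overline J$. Its refined intersection with $[\Sigma^\circ]$ along $\iota$ is a class of zero-cycles on the \textit{complete} scheme $K$. We denote the degree of this class by $\nu(\omega) \in \ZZ$.

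\begin{proposition} \label{Count}
There is an irreducible component $\cW$ of $\cY$, of dimension $M(n+2)-n$, with the following property. Descend the class of $\overline{\cW}$ to $\overline{\cS \times \PP^{M-k}}$, and let $\omega \in \CH_*(\overline{\cS})$ be its push-forward. Then $\omega$ has codimension $n$ in $\overline J$, and
\[ 1 \ \le \ \nu(\omega) \ \le \ k!. \]
\end{proposition}

\begin{proof}
Let $\Lambda \lra \Sigma^\circ$ be the pull-back of the projective bundle $\overline{J \times \PP^{M-k}} \lra \overline J$. It has pure dimension $n+M-k$, and restricting $sq+tp$ to $D$ lifts $\iota$ to a morphism $\Lambda \lra \overline{\cH}$. Choose $p_0 \in V'$ so that $g_0(s) = sq+p_0$ parametrizes $\ell$.

\smallskip
\noindent \textit{Step 1. The inverse image of $\overline{\cY}$ in $\Lambda$ is a finite scheme of length $k!$.}

Consider a point $(p, \bs, D')$ of this inverse image with values in an Artin local ring, and let $\phi(s,t)$ be an equation of $D$. Each form $G_j(sq+tp)$ is divisible by $\phi$, and has the same degree $M$. Evaluating at $(s,t) = (1,0)$ and using that $q \notin Z$, we see that one can normalize $\phi(1,0) = 1$, and that then
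\[ G_j(sq+tp) \ = \ G_j(q)\cdot \phi(s,t) \quad \text{for all } j. \]
So $\psi(q+tp)$ is constant, and by Lemma \ref{General.Point} (i) the vector $p$ is a unit multiple of $p_0$. Modulo $T$ we can take $p = p_0$, and then $D = E|_\ell$. Now $D_{\bs}$ is a divisor of degree $k$ contained in both $X|_\ell$ and $E|_\ell$. By Lemma \ref{General.Point} (ii) this happens exactly when $D_{\bs} = R|_\ell$, and then $D'$ is determined. The scheme in question is therefore a fibre of the map $\Aff^k \lra \operatorname{Sym}^k \Aff^1$, which is flat of degree $k!$.

\smallskip
\noindent \textit{Step 2. At the points just found, $\cY$ has dimension at least $M(n+2)-n$.}

This is an elementary instance of the relation between discrepancies and contact loci (compare \cite{ELM}). Put $W^* = W \times_{\PP^{n+1}} (V - \{0\})$, and let $\widetilde g_0 : \Aff^1 \lra W^*$ be the lift of $g_0$. In the coordinate $s$, write
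\[ E|_\ell \ = \ \sum M_i [z_i] \quad , \quad R|_\ell \ = \ \sum k_i [z_i], \]
with the $z_i \in \Aff^1$ distinct, $M_i \ge 1$ and $0 \le k_i \le M_i$. Near $\widetilde g_0(z_i)$, the pull-backs of $E$ and $R$ are $M_iE_i$ and $k_iE_i$ for a smooth divisor $E_i$. Let $r_i$ be the order of vanishing at $z_i$ of the Jacobian determinant of $W^* \lra V$ along $\widetilde g_0$. By the classical count of focal points, which is also at the heart of \cite[\S 3]{BDELU},
\[ \sum r_i \ \le \ \big(K_{W/\PP^{n+1}} \cdot \ell\big) \ = \ -2 + (n+2) \ = \ n. \]

The jets of order $M_i-1$ on $W^*$ form a smooth variety of dimension $M_i(n+2)$, and those based on $E_i$ form a smooth hypersurface in it. The image in $V$ of any jet of the latter kind is a jet on which the $G_j$ vanish, and on which $F$ vanishes to order at least $k_i$. At the jet of $\widetilde g_0$, the differential of the map between the two jet spaces is the Jacobian matrix of $W^* \lra V$ along $\widetilde g_0$, reduced modulo $(s-z_i)^{M_i}$. Its corank is at most $r_i$. Hence we obtain an irreducible family of jets on $V$, containing that of $g_0$, of dimension at least
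\[ M_i(n+2) - r_i - 1. \]
For each $i$ choose such a jet close to that of $g_0$, place it at an arbitrary point of $\Aff^1$ near $z_i$, and take $k_i$ of the $s_j$ equal to this point. This defines a point of $\cY$. The points so obtained form a family of dimension at least $\sum \big(M_i(n+2)-r_i\big) \ge M(n+2)-n$.

\smallskip
\noindent \textit{Step 3. Conclusion.}

Let $\cW$ be a component of $\cY$ of dimension at least $M(n+2)-n$ through one of these points, with its reduced structure. It is $T$-invariant since $T$ is connected. The codimension of $\overline{\cW}$ in the smooth variety $\overline{\cH}$ is at most $\dim \Lambda$, while its inverse image in $\Lambda$ is finite and non-empty. So the codimension equals $\dim \Lambda$, and the intersection is proper. The multiplicities of a proper intersection are positive, and bounded above by the corresponding lengths (\cite[\S 7.1, \S 8.2]{Fulton}). By Step 1 the intersection number of $\overline{\cW}$ and $\Lambda$ therefore lies between $1$ and $k!$. By the projection formula it is equal to $\nu(\omega)$.
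\end{proof}

\section{Divisibility and the Lefschetz Theorem}

We now show that $\nu$ takes only highly divisible values. The first point is that all cycles on $\overline{\cS}$ come from products of copies of $S_0$.

Let $\cP$ be a partition of $\{1, \ldots, k\}$ into $l$ blocks, and choose a representative in each block. The corresponding $x_i$ define a morphism $x_{\cP} : \overline J \lra X_0^l$. If $j$ is not a representative and $i$ represents its block, then $s_j - s_i$ is a section of $x_1^*\OO(1)$ on $\overline J$. Let $\epsilon_j$ be the class of its divisor of zeroes, regarded as supported on that divisor.

\begin{lemma} \label{Generators}
The group $\CH_*(\overline{\cS})$ is generated by the refined products
\[ x_{\cP}^*(\gamma) \cdot \prod\nolimits_j \epsilon_j, \]
where $\cP$ runs over all partitions and $\gamma \in \CH_*(S_0^l)$.
\end{lemma}

\begin{proof}
Since $J$ is smooth over $\Aff^k$, the sections $s_j - s_i$ cut out transversely a smooth subvariety $\overline J_{\cP} \subseteq \overline J$. Let $\overline J{}'_{\cP} \subseteq \overline J_{\cP}$ be the open set where the remaining $l$ points $s_i$ are distinct. These sets stratify $\overline J$. On $\overline J{}'_{\cP}$ the morphism $g$ is a collection of $l$ independent jets on the smooth variety $X_0^*$. Thus $\overline J{}'_{\cP}$ is a tower of affine bundles over an open subset of $\big(\Aff^l \times (X_0^*)^l\big)/T$, and this quotient is in turn an open subset of a vector bundle over $X_0^l$. Consequently the pull-back
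\[ \CH_*(S_0^l) \lra \CH_*\big(\overline{\cS} \cap \overline J{}'_{\cP}\big) \]
is surjective. The products in the statement extend these classes to $\overline{\cS} \cap \overline J_{\cP}$. One concludes by induction on the strata, using the localization sequence.
\end{proof}

Next we need some topology. Put $U = X - S = X_0 - S_0$. Since $X_0$ is smooth and $S_0$ is a proper closed subset, $H^j(X_0,U) = 0$ for $j<2$. Recall also the Lefschetz theorem, which holds whatever the singularities of $X$ (\cite[\S 3.1]{PAG}): the restriction $H^j(\PP^{n+1}) \lra H^j(X)$ is bijective for $j<n$, and injective with torsion-free cokernel for $j=n$.

Call a class in $H^j(X_0,U)$ \textit{tame} if $j<n$ and it is the restriction of a class in $H^j(X,U)$, and \textit{wild} otherwise.

\begin{lemma} \label{Tame}
Every class of degree $j \le n-2$ is tame. If $n=3$ and $b_4(X) = 1$, then every class of degree $2$ is tame.
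\end{lemma}

\begin{proof}
The obstruction to extending a class is its image under the composition
\[ H^j(X_0,U) \lra H^j(X_0) \lra H^{j+1}(X,X_0) \ = \bigoplus_{o \in \Sing(X)} \widetilde H^j(L_o), \]
where $L_o$ is the link of $X$ at $o$. By Milnor's theorem \cite[Theorem 5.2]{Milnor} each $L_o$ is $(n-2)$-connected, whence the first assertion. If $n=3$, the links are simply connected, so the groups $H^2(L_o)$ are torsion-free. Moreover $H^2(X_0) \cong H_4(X)$ by duality. If this group has rank one, then it is spanned rationally by $h$, which does extend to $X$. So the second map vanishes.
\end{proof}

\begin{proposition} \label{Three}
In the situation of Set-Up \ref{Setup}, suppose that $k \ge 3$. Then $n = k = 3$, $m=2$, and $b_4(X)>1$.
\end{proposition}

\begin{proof}
Consider the value of $\nu$ on a generator of codimension $n$ from Lemma \ref{Generators}. It depends only on the class of $\gamma$ in $H^*(X_0^l, X_0^l - S_0^l)$, and the formula that computes it defines a homomorphism from this cohomology group to $\ZZ$. Such a homomorphism kills torsion. So by the K\"unneth theorem, every value of $\nu$ is a sum of integers of the form
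\begin{equation} \label{Number}
\deg \Big( \prod\nolimits_i x_i^*\gamma_i \cdot \prod\nolimits_j \epsilon_j \ \cap \ [\Sigma^\circ] \Big),
\end{equation}
where $i$ runs over the representatives of a partition, $j$ runs over the remaining indices, and the $\gamma_i \in H^*(X_0,U)$ are homogeneous. The product is taken in cohomology with supports, and the supports intersect inside the compact set $K$. There are $k$ factors, each of degree at least $2$, and the degrees add up to $2n$. Since $\nu \ne 0$ by Proposition \ref{Count}, it follows already that $n \ge k \ge 3$.

We claim:
\begin{equation} \label{Claim}
\text{If exactly $r<k$ of the $\gamma_i$ are wild, then \eqref{Number} is divisible by $N_r$.}
\end{equation}
The symmetric group acts on $\Sigma$, so we may suppose that the wild classes are $\gamma_1, \ldots, \gamma_r$. The product of the corresponding factors is $\rho_r^*\alpha$, where $\alpha$ is a class on $\Sigma_r^\circ$. It is supported on $Y \cap \Sigma^\circ$, where $Y = \{x_1, \ldots, x_r \in S\} \subseteq \Sigma$.

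Each of the other factors extends to a class on the whole of $\Sigma$, supported on $\{x_i \in S\}$ or on $\{s_j = s_i\}$. Let $\beta$ be the product of these extensions. Its degree $e$ is at least $2$, because $r<k$. By the Lefschetz theorem, the image of $\beta$ in $H^e(\Sigma)$ is $c \cdot h^{e/2}$ for some integer $c$ (and it is zero if $e$ is odd).

Removing a finite set does not affect Borel--Moore homology in degrees $\ge 2$. Hence the class $\rho_r^*\alpha \cap [\Sigma^\circ] \in H_e^{\mathrm{BM}}(Y \cap \Sigma^\circ)$ extends uniquely to a class $\xi \in H_e(Y)$. The support of $\beta$ meets $Y$ inside $K$, which by \eqref{Compact} avoids the points that were removed. So up to sign, the integer \eqref{Number} equals
\[ \deg(\beta \cap \xi) \ = \ c \cdot \deg\big(h^{e/2} \cap (\rho_r)_*\xi\big). \]
But by \eqref{Degree} and the projection formula,
\[ (\rho_r)_*\xi \ = \ N_r \cdot \big(\alpha \cap [\Sigma_r^\circ]\big) \quad \text{in} \quad H_e(\Sigma_r) = H_e^{\mathrm{BM}}(\Sigma_r^\circ). \]
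This proves \eqref{Claim}.

Suppose now that $n \ge 4$. Wild classes have degree at least $n-1$, and $3(n-1)>2n$. Thus $r \le 2$, and every value of $\nu$ is divisible by $N_2$. Proposition \ref{Count} then gives $N_2 \le k!$, that is,
\[ \binom{d}{k} \ \le \ d(d-1). \]
However $3 \le k < d/2$ by \eqref{k.bound}, and $d \ge 9$. So $\binom{d}{k} \ge \binom{d}{3} > d(d-1)$, a contradiction.

Therefore $n=k=3$, and all the factors in \eqref{Number} have degree $2$. If $b_4(X) = 1$ then $r=0$ by Lemma \ref{Tame}, and we arrive at the absurd inequality $d(d-1)(d-2) \le 6$. So $b_4(X)>1$. In particular $X$ is singular, and $m=2$ since $m<k$.
\end{proof}

If $X$ is singular then $k>m \ge 2$, so this completes the proof of Theorem \ref{General} for singular hypersurfaces.

\section{Smooth Hypersurfaces}

It remains to treat the case in which $X$ is smooth and $k=2$, and to prove that $X$ is then special. We write $X^* = X_0^*$, and we keep the component $\cW$ and the class $\omega$ from Proposition \ref{Count}. Forgetting supports, Lemma \ref{Generators} shows that $\omega = (x_1,x_2)^*\gamma$ for some $\gamma \in \CH^n(X \times X)$. Thus
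\begin{equation} \label{One.or.Two}
\int_\Sigma (x_1,x_2)^*\gamma \ \in \ \{1,2\}.
\end{equation}
The difficulty is that $\gamma$ may have a K\"unneth component in $H^n(X) \otimes H^n(X)$, about which the Lefschetz theorem says nothing. It is controlled by the following statement.

\begin{proposition} \label{Decomposition}
There is a divisor $\Delta \in |\OO_X(4n)|$ such that the pull-back of $\gamma$ to $X^* \times X^*$ is a $\QQ$-linear combination of products $\theta \times \theta'$, where $\theta$ and $\theta'$ are pull-backs of cycles on $X$, at least one of which is supported on $\Delta$.
\end{proposition}

The idea is to put the two marked points at $0$ and $\infty$, and to let a torus acting on $\PP^1$ push the rest of $D$ into these points. (Localization of this kind is familiar from Givental's work \cite{Givental}.) The torus must act trivially on $X^* \times X^*$, and for this we first need to remove the twist by $\OO(1)$ from the definition of $\cH$.

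The affine group of $\Aff^1$ acts on $\cH$ preserving $\cY$, and hence $\cW$. It is simply transitive on $\{s_1 \ne s_2\}$, so over this open set $\cH$, $\cY$ and $\cW$ are products. Let $\cH^1 \supseteq \cY^1 \supseteq \cW^1$ be their fibres over $\bs = (0,1)$. The corresponding fibre of $J$ is $X^* \times X^*$. Hence the pull-back of $\gamma$ to $X^* \times X^*$ is $\pr_* w^1$, where
\[ w^1 \ \in \ \CH^{n+M-2}\big(X^* \times X^* \times \PP^{M-2}\big) \]
is the class of $\cW^1$ and $\pr$ is the projection to $X^* \times X^*$. If $\cW^1$ is empty there is nothing to prove. So we assume that it is an irreducible component of $\cY^1$, of dimension $M(n+2)-n-2$.

From now on we use the homogeneous coordinates $x=s$ and $y=t-s$ on $\PP^1$, and we call the marked points $0 = \{x=0\}$ and $\infty = \{y=0\}$. For $e = 0,1,2$, let $\cH^e$ be the space of pairs $(D',g)$ with
\[ D = [0] + [\infty] + D' \quad , \quad g \in H^0\big(\OO_D(e)\big) \otimes V \quad , \quad g(0),\, g(\infty) \in X^*, \]
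the two values being computed by means of $y^e$ and $x^e$ respectively. Let $\cY^e \subseteq \cH^e$ be defined by the equations $G_j(g) = 0$. For $e=1$ this agrees with the previous notation. Each $\cH^e$ is an affine bundle over $X^* \times X^* \times \PP^{M-2}$.

Let $c \in \PP^1$ be the point $\{x+y=0\}$, and let $\Omega \subseteq \PP^{M-2}$ be the open set where $c \notin D'$. Every component of $\cY^e$ is stable under rescaling of $x$, and so has points over $\Omega$. Over $\Omega$, multiplication by $x+y$ identifies the three pairs $(\cH^e, \cY^e)$. So $\cW^1$ determines a component $\cW^e$ of $\cY^e$ for each $e$, whose class on $X^* \times X^* \times \PP^{M-2}$ we denote by $w^e$.

\begin{lemma} \label{Twist}
One has $w^0 = w^1 = w^2$.
\end{lemma}

\begin{proof}
Fix $e \in \{0,1\}$ and a vector $v \in V - \widehat Z$. For $\lambda \in \CC$ consider the morphism
\[ \Phi_\lambda : \cH^e \lra \cH^2 \quad , \quad g \ \mapsto \ (x+y)^{2-e}g + \lambda xy\, v. \]
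It commutes with the projections to $X^* \times X^* \times \PP^{M-2}$, and it is an isomorphism over $\Omega$. Let $\cT \subseteq \cH^e \times \Aff^1$ be the closure of the set of $(g,\lambda)$ over $\Omega$ with $\Phi_\lambda(g) \in \cW^2$. Over $\Omega$, this variety is isomorphic to $\cW^2 \times \Aff^1$.

If $\lambda \ne 0$ and $c \in D'$, then the value of $\Phi_\lambda(g)$ at $c$ is a non-zero multiple of $v$, which does not lie in $\widehat Z$. So $\Phi_1^{-1}(\cW^2)$ lies over $\Omega$, and the fibre $\cT_1$ represents $\Phi_1^*[\cW^2]$. That is, its class is $w^2$. On the other hand
\[ [\cT_0] \ = \ [\cW^e] + \zeta, \]
where $\zeta$ is supported on $\cH^e_c = \{c \in D'\} \subseteq \cH^e$. It suffices to show that $\zeta$ is rationally equivalent to zero.

Since $\widehat Z$ has codimension at least two, there is a non-zero form $Q$ on $V$ that vanishes on $\widehat Z$ and is invariant under translation by $\CC v$. At a point of $\cT$ over $\Omega$, the section $Q(g)$ vanishes on the support of $D$, so that $Q(g)^M = 0$ on $D$. This is a closed condition, and therefore $Q(g(c)) = 0$ on the support of $\zeta$. Trivialize $\OO(e)$ at $c$, and pick $v' \in V$ with $Q(v') \ne 0$. Then $\zeta$ is disjoint from the affine subbundle $\{g(c) = v'\}$ of $\cH^e_c$. As restriction to an affine subbundle is an isomorphism on Chow groups, we are done.
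\end{proof}

\begin{proof}[Proof of Proposition \ref{Decomposition}]
Let $T' = \CC^*$ act on $\PP^1$ by scaling $x/y$, and on $\cH^0$ by transport of divisors and functions. It preserves $\cW^0$ and acts trivially on $X^* \times X^*$. We work with $T'$-equivariant Chow groups \cite{EG} with rational coefficients, and write $z$ for the equivariant parameter.

The fixed points in $\PP^{M-2}$ correspond to the divisors $D = b[0] + (M-b)[\infty]$ with $1 \le b \le M-1$. Over each of them there is an equivariant section $\sigma_b : X^* \times X^* \lra \cH^0$, given by locally constant maps $g$. The localization formula, which for a projective space is just Lagrange interpolation, reads
\begin{equation} \label{Localization}
z^{M-2} \cdot \pr_*[\cW^0] \ = \ \sum_{b=1}^{M-1} \frac{\pm\, \sigma_b^*[\cW^0]}{(b-1)!\,(M-b-1)!} \qquad \text{in } \CH^*(X^* \times X^*)_{\QQ}[z].
\end{equation}
By Lemma \ref{Twist}, the pull-back of $\gamma$ is the coefficient of $z^{M-2}$ in this expression.

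To compute the right-hand side, let $\cK_b$ be the smooth variety of pairs $(A,g)$, where $A \subseteq \Aff^1$ is an effective divisor of degree $b$ containing the origin, and $g : A \lra V$ is a morphism with $g(0) \in X^*$. Let $\cY_b \subseteq \cK_b$ be the subscheme where $g$ factors through $\widehat Z$, and let $\sigma : X^* \lra \cK_b$ be given by the constant maps on $A = b[0]$. Use the chart of $\PP^1$ centered at $0$ for $\cK_b$, and the chart centered at $\infty$ for $\cK_{M-b}$. On the open subset of $\cK_b \times \cK_{M-b}$ where the two divisors are disjoint, taking their union defines an equivariant \'etale morphism to $\cH^0$. The inverse image of $\cY^0$ is the restriction of $\cY_b \times \cY_{M-b}$. Since $\cW^0$ is a component of $\cY^0$, its inverse image is a union of components of this product. Therefore $\sigma_b^*[\cW^0]$ is a sum of terms
\[ \sigma^*[\cC] \times \sigma^*[\cC'], \]
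where $\cC$ and $\cC'$ are components of $\cY_b$ and $\cY_{M-b}$ with
\[ \dim \cC = b(n+2)-1-\kappa \quad , \quad \dim \cC' = (M-b)(n+2)-1-\kappa' \quad , \quad \kappa+\kappa' = n. \]

It remains to locate the supports. Suppose that for a general point of $\cC$, the divisor $A$ has $u$ distinct points besides the origin. Then the image of $\cC$ in the space of divisors has dimension $u' \le u$. Since $\widehat Z$ has codimension at least two, the dimension of a general fibre satisfies
\[ b(n+2)-1-\kappa-u' \ \le \ b(n+2) - 2(u+1). \]
Hence $\kappa \ge u'+1$. Similarly $\kappa' \ge 1$, so $\kappa \le n$. It follows that every component of every fibre has dimension at least $b(n+2)-2n$. Now the fibre over $A = b[0]$ lies in the scheme of $(b-1)$-jets of $\widehat Z$. By a theorem of Musta\c{t}\u{a} \cite[Corollary 0.2]{Mustata}, if the $(b-1)$-jets of a subscheme of a smooth variety have codimension $\le C$ among all $(b-1)$-jets, then its log canonical threshold is at most $C/b$. Applying this in arbitrarily small neighborhoods, we find that
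\[ \operatorname{lct}_{[p]}(\PP^{n+1}, Z) \ = \ \operatorname{lct}_p(V, \widehat Z) \ \le \ 2n/b \quad \text{ for all } p \in \sigma^{-1}(\cC). \]

One of $b$ and $M-b$ is at least $M/2$; by symmetry, say it is $b$. Then the multiplier ideal $\mathcal{J} = \mathcal{J}\big(\mathcal{I}_Z^{\,4n/M}\big)$ vanishes at all these points $[p]$. Since $\mathcal{I}_Z(M)$ is globally generated, Nadel's vanishing theorem (\cite[\S 9.4]{PAG}) gives
\[ H^i\big(\PP^{n+1}, \mathcal{J}(j)\big) = 0 \quad \text{for } i>0 \text{ and } j+n+2>4n. \]
Thus $\mathcal{J}$ is $4n$-regular, and $\mathcal{J}(4n)$ is globally generated. As $\mathcal{J}$ is trivial away from $Z$, a general section cuts out a divisor $\Delta \in |\OO_X(4n)|$, which does not depend on $b$ or $\cC$. The coefficients of $\sigma^*[\cC]$ are then supported on the inverse image of $\Delta$ in $X^*$. Finally, pull-back to a $\CC^*$-bundle is surjective on Chow groups. So these coefficients come from cycles on $\Delta$, and those of $\sigma^*[\cC']$ from cycles on $X$. The Proposition now follows from \eqref{Localization}.
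\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
By Proposition \ref{Three} we may assume that $X$ is smooth and $k=2$. Suppose that $X$ is not special. We claim that the class of $\gamma$ in $H^{2n}(X^* \times X^*, \QQ)$ has no K\"unneth component of bidegree $(n,n)$. If $n$ is odd, this is because the factors $\theta$ and $\theta'$ in Proposition \ref{Decomposition} have even degree. If $n$ is even, it is because the class of any cycle of dimension $n/2$ on $\Delta$ is a multiple of $h^{n/2}$, which vanishes on $X^*$.

The cohomology of $X$ is torsion-free, and the image $L \subseteq H^n(X)$ of $H^n(\PP^{n+1})$ is a direct summand. By the Gysin sequence, $H^n(X)/L$ injects into $H^n(X^*, \QQ)$. So the $(n,n)$-component of $\gamma$ lies in $L \otimes H^n(X) + H^n(X) \otimes L$. Every other component has a factor of degree less than $n$. Thus the cohomology class of $\gamma$ is a sum of terms $h^j \otimes \eta$ and $\eta \otimes h^j$, with $\eta$ integral. But $x_i : \Sigma \lra X$ has degree $d-1$, so
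\[ \int_\Sigma h^j \cdot x_i^*\eta \ = \ (d-1) \int_X h^j \cdot \eta. \]
As $d \ge 5$, this contradicts \eqref{One.or.Two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Zariski}]
We may assume that $n$ is even. Consider the variety of pairs $(X,\Delta)$, where $X$ is smooth of degree $d$ and $\Delta \in |\OO_X(4n)|$. The rank of the map
\[ H_n(\Delta, \QQ) \lra H_n(X,\QQ) = H^n(X,\QQ) \]
is a constructible function of the pair, by proper base change. So the set of $X$ for which this rank is at least $2$ for some $\Delta$ is constructible. The image of the map always contains $h^{n/2}$, and hence this set contains all the special hypersurfaces.

On the other hand, the image is a Hodge substructure with no part of type $(n,0)$. When $X$ is very general, the primitive cohomology is an irreducible Hodge structure with $h^{n,0} \ne 0$. (This is a standard consequence of the determination of the monodromy group \cite{Beauville}; see also \cite[Remark 3.3]{BDELU}.) So for very general $X$ the rank is $1$. Our constructible set is therefore not dense, and Theorem \ref{Main} applies to the smooth hypersurfaces outside its closure.
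\end{proof}

We conclude this section by showing that Theorem \ref{Main} is sharp.

\begin{example} \label{Ex.Exceptions} \textbf{(The exceptional cases).}
(i). If $X$ contains two disjoint linear spaces of dimension $n/2$, then the lines joining them define a map of degree $d-2$ (cf. \cite[Example 3.4]{BDELU}). This applies to Fermat hypersurfaces of even dimension. So for $d \ge 2n+1$, the Fermat hypersurface has degree of irrationality $d-2$ when $n$ is even, and $d-1$ when $n$ is odd.

(ii). The lines meeting three general planes in $\PP^4$ form a congruence of order one. A general threefold of degree $d \ge 7$ containing the three planes has only nodes, and the congruence defines a map of degree $d-3$ on it. \qed
\end{example}

\begin{example} \label{Ex.Line} \textbf{(A line of singularities).}
Let $n \ge 4$, and take coordinates $u_0, u_1, y_1, \ldots, y_n$ on $\PP^{n+1}$. Define $X$ by
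\[ (u_0y_1 + u_1y_2)\big(u_0^{d-3}y_3 + u_1^{d-3}y_4\big) + G \ = \ 0, \]
where $G$ is a general form of degree $d$ in the ideal $(y_1, \ldots, y_n)^3$. By Bertini's theorem $X$ is smooth away from the line $\{y=0\}$. At every point of this line it has a double point whose quadratic part has rank two. These singularities are of type $cA$, and hence canonical. Projection from the line fibres $X$ over $\PP^{n-1}$ in plane curves of degree $d-2$, and the point $(u_0:u_1) = (y_2:-y_1)$ of the line gives a section. Projecting each curve from this point, we find that $\irr(X) \le d-3$, although $m=2$. \qed
\end{example}

\begin{remark} \textbf{(Non-closed fields).}
One of the problems in \cite[\S 4]{BDELU} asks about maps defined over a given field. Let $X$ be smooth and not special, of degree $d \ge 2n+2$, and defined over a subfield $\mathbf{k} \subseteq \CC$. Then the least degree of a dominant map $X \dra \PP^n$ over $\mathbf{k}$ is $d-1$ if $X(\mathbf{k}) \ne \varnothing$, and $d$ otherwise. Indeed, projections give the upper bounds and Theorem \ref{Main} gives the lower bound $d-1$. In this range of degrees, the proof of Lemma \ref{CB} shows that a map of degree $d-1$ has collinear fibres. The residual point then defines a map $\PP^n \dra X$ over $\mathbf{k}$, and hence a rational point. \qed
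\end{remark}

\section{Open Problems}

For smooth surfaces, \cite[Theorem 1.3]{BCD} says exactly when $\irr(X) = d-2$. In higher even dimensions we have obtained only a necessary condition.

\begin{problem}
Let $X$ be smooth of degree $d \ge 2n+1$, with $\irr(X) = d-2$. Must $X$ contain two subvarieties of dimension $n/2$, possibly equal, whose joining lines form a congruence of order one?
\end{problem}

The hypothesis on the degree serves mainly to produce the congruence of lines.

\begin{problem}
Does Theorem \ref{Main} remain true for all $d \ge n+3$?
\end{problem}

\noindent This would require a different use of the rationality of $\PP^n$, which entered above only through the absence of canonical forms. For instance, let $X$ be the Fermat hypersurface of even degree $d = n+3$. The group of order four that changes the signs of two of the coordinates fixes no non-zero canonical form. So $X$ admits a map of degree $4$ onto a variety of geometric genus zero.

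\end{document}
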